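\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle\lambda,\lambda\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
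\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Mapping classes and $E$-polynomials]{Mapping classes and the $E$-polynomials of singular character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping class group of a closed oriented surface acts on its character varieties, so their $E$-polynomials refine to polynomials whose coefficients are virtual characters of this group. We determine this refinement, in every genus, for the singular $GL_n(\C)$-character varieties for all $n$ and for the singular $SL_n(\C)$-character varieties for all primes $n$. The answer is expressed through the characteristic polynomial of the map induced on first homology by the mapping class and, for $SL_n$, by its lifts to cyclic covers. The polynomials of Baraglia and Hekmati for closed oriented surfaces are the values at the identity for $n=2,3$. The main step extends Frobenius' count of homomorphisms into $GL_n(\F_q)$ to an arbitrary mapping class.
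\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\ge1$ with fundamental group $\Gamma$. Let $X_n=\Rep(\Gamma,GL_n(\C))$ and $X'_n=\Rep(\Gamma,SL_n(\C))$ be its character varieties. The mapping class group of $\Sigma$ acts algebraically on both. For an automorphism $\varphi$ of a complex variety $X$, put
\[
E_X(\varphi;q)=\sum_{i,w}(-1)^i\tr\big(\varphi^*\mid Gr^W_wH^i_c(X,\Q)\big)\,q^{w/2}.
\]
When $X$ has polynomial count, $E_X(1;q)$ is the usual $E$-polynomial. It records the virtual dimension of each weight piece of $H^*_c(X)$, whereas the polynomials $E_X(\varphi;q)$ record the virtual representation.

Hausel and Rodriguez-Villegas \cite{HRV} found the $E$-polynomials of the smooth, twisted character varieties by counting points. Baraglia and Hekmati \cite{BH} carried the method over to the singular varieties and obtained $E_{X_n}(1;q)$ and $E_{X'_n}(1;q)$ for $n=2,3$. See \cite{FNZ} and the survey \cite{Za} for later work. Here we treat every mapping class and, for $GL_n$, every rank.

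Let $a_1^{\pm1},\dots,a_g^{\pm1}$ be the eigenvalues of an orientation-preserving mapping class $\varphi$ on $H_1(\Sigma,\C)$, and set
\[
\Delta_\varphi(x)=\prod_{i=1}^g(x-a_i)(x-a_i^{-1}),\qquad \tau(x)=\frac{\Delta_\varphi(x)}{(x-1)^2}.
\]
We first regard the $a_i$ as indeterminates. Let $\psi_r$ raise $q$, $z$ and each $a_i$ to the $r$-th power, let $\Exp f=\exp\sum_{r\ge1}\psi_r(f)/r$, and let $\Log$ be the inverse of $\Exp$. For a partition $\lambda$, write $m_r(\lambda)$ for the number of parts equal to $r$, write $\lambda'$ for the conjugate partition, and put $\la=\sum_r(\lambda'_r)^2$. Define
\[
\cH_\lambda=q^{(1-g)\la}\prod_h\tau(q^h),\qquad \Omega=\sum_\lambda\cH_\lambda z^{|\lambda|},
\]
where $h$ runs over the hook lengths of $\lambda$.

\begin{theorem}\label{thmgl}
Define $S_0=1,S_1,S_2,\dots$ by
\begin{equation}\label{equS}
\sum_\lambda q^{(1-g)\la}\prod_{r\ge1}S_{m_r(\lambda)}\;z^{|\lambda|}=\Exp\big((1-q)\Log\Omega\big).
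\end{equation}
Then for every mapping class $\varphi$,
\[
\sum_{n\ge0}E_{X_n}(\varphi;q)\,z^n=\Exp\Big((1-q)\Log\sum_{n\ge0}S_nz^n\Big).
\]
\end{theorem}

In the coefficient of $z^n$ in (\ref{equS}), $S_n$ occurs only for $\lambda=(1^n)$, so the $S_n$ are determined one at a time. For $SL_n$ the answer also involves the lifts of $\varphi$ to cyclic covers.

\begin{theorem}\label{thmsl}
Let $n$ be prime. For every mapping class $\varphi$,
\[
E_{X'_n}(\varphi;q)=\frac{E_{X_n}(\varphi;q)}{\Delta_\varphi(q)}+q^{n(n-1)(g-1)}\sum_\kappa\Big(\frac1n\sum_{\tilde\varphi}\frac{\Delta_{\tilde\varphi}(q)}{\Delta_\varphi(q)}-1\Big).
\]
Here $\kappa$ runs over the non-zero classes in $H^1(\Sigma,\Z/n)$ fixed by $\varphi$, and $\tilde\varphi$ runs over the $n$ lifts of $\varphi$ to the cyclic cover defined by $\kappa$.
\end{theorem}

To prove these results we count representations $\rho$ over $\overline{\F}_q$ with $F\circ\rho=\rho\circ\varphi$, where $F$ is the Frobenius map. These are semilinear representations of the fundamental group of the mapping torus of $\varphi$. For $\varphi=1$ their number is given by Frobenius' character formula, which is the input to \cite{HRV,BH}. That formula does not apply to a general $\varphi$, and most of our work goes into its replacement, Theorem \ref{thmhook}.

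We first show that the relevant traces are regular functions on $Sp_{2g}$. They are multiplicative under connected sum, so each irreducible character of $GL_n(\F_q)$ contributes through one Laurent polynomial in one variable. We identify this polynomial by testing it on mapping classes that permute handles cyclically, where Shintani descent applies. Finally, a M\"obius inversion takes us from homomorphisms to reductive representations. It takes the place of the stratifications in \cite{BH}.

We do not treat $SL_n$ for composite $n$, other reductive groups, or non-orientable surfaces.

\subsection{Computations}\label{seccomp}
Put $y=q^{2g-2}$, $\tau_j=\tau(q^j)$, $\tau_-=\tau(-q)$ and $\tau_\varrho=\tau(\varrho q)\tau(\varrho^2q)$, where $\varrho=e^{2\pi i/3}$. Expanding Theorem \ref{thmgl} gives the following.

\begin{theorem}[Ranks $2$ and $3$]\label{thmlow}
\begin{align*}
\frac{E_{X_2}(\varphi;q)}{\Delta_\varphi(q)}&=(y+1)\tau_2+\tfrac q2(q-1-y)\tau_1+\tfrac q2(q+1+y)\tau_--y,\\
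\frac{E_{X_3}(\varphi;q)}{\Delta_\varphi(q)}&=(y^3+1)\tau_2\tau_3+y^2\tau_1\tau_3+q(y+1)(q-1-y^2)\tau_1\tau_2\\
&\quad+\tfrac{q(q+1)}3(y^3+q^2+q+1)\tau_\varrho+\tfrac{q(q-1)}2(q^2-1+qy-y^3)\tau_1\tau_-\\
&\quad+\tfrac q6\big((q+1)(y^3+(q-1)^2)-3q(q-1)y\big)\tau_1^2+(q-1)y(y-q)\tau_1-y^3.
\end{align*}
\end{theorem}

At $\varphi=1$ we have $\tau(x)=(x-1)^{2g-2}$, and Theorems \ref{thmsl} and \ref{thmlow} return the formulas of \cite{BH}, with one correction. In the February 2016 arXiv version, the last line of each rank $3$ formula should read $(q^{4g-4}-q^{2g-1})(q-1)^{2g-1}$. This is also what the sum over strata in \cite[\S7]{BH} gives.

The method applies to the twisted variety $X^\zeta_n$, in which the product of commutators is a primitive $n$-th root of unity $\zeta$.

\begin{theorem}[Twisted character varieties]\label{thmtw}
For every mapping class $\varphi$ fixing the puncture,
\[
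\sum_{n\ge1}q^{(1-g)n^2}E_{X_n^\zeta}(\varphi;q)\,z^n=(q-1)^2\Log\Omega.
\]
\end{theorem}

The case $\varphi=1$ is the main formula of \cite{HRV}. The general case has the shape suggested by the conjectures in \cite{CDP,Mo}. The counts of Higgs bundles in \cite{Sc,Me2} also involve the variables $a_i$, but they record the cohomological degree and not the weight filtration of $X^\zeta_n$. For unitary groups, Frohman and Nicas \cite{FN} related Lefschetz numbers on character varieties to Alexander polynomials. In rank $2$, the action of the Torelli group through double covers was studied in \cite{CLM,DWW}.

\subsection{Structure of paper}
In \S\ref{secE} we relate $E_X(\varphi;q)$ to fixed points over finite fields. In \S\ref{secpts} we interpret these fixed points as semilinear representations, and in \S\ref{seccount} we reduce their count to a count of homomorphisms. In \S\ref{secalg} we prove that the mapping class group acts on the cohomology of the representation varieties through $Sp_{2g}$, up to semisimplification. We deduce the character formula in \S\ref{sechook}. The proofs for $GL_n$ and $SL_n$ are completed in \S\ref{secgl} and \S\ref{secsl}.

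\section{Equivariant $E$-polynomials and a theorem of Fujiwara}\label{secE}

Let $k=\overline{\F}_q$ have characteristic $p$. Fix a prime $\ell\ne p$ and identify $\overline{\Q}_\ell$ with $\C$. For a variety $V$ with an automorphism $\varphi$, both defined over $\F_q$, put
\[
L_q(V,\varphi)=\sum_i(-1)^i\tr\big((F\varphi)^*\mid H^i_c(V_k,\overline{\Q}_\ell)\big).
\]
The set $V(k)^{F\varphi}$ is finite, because the differential of $F\varphi$ vanishes.

\begin{theorem}[\cite{Fu}, {\cite[\S3]{DL}}]\label{thmfuj}
Let $V$ and $\varphi$ be defined over $\F_{q_0}$. Then $L_q(V,\varphi)=|V(k)^{F\varphi}|$ for all sufficiently large powers $q$ of $q_0$. If $\varphi$ has finite order, this holds for all powers.
\end{theorem}

The next statement plays the role that Katz's theorem plays in \cite{HRV,BH}.

\begin{proposition}\label{proptransfer}
Let $(V_j,\varphi_j)$ be finitely many varieties with automorphisms, defined over the ring of integers of a number field, and let $R_j$ be rational functions. Suppose there are finite fields $\F_{q_0}$ over this ring, of arbitrarily large characteristic, such that $\sum_jR_j(q)L_q(V_j,\varphi_j)=0$ for all large powers $q$ of $q_0$. Then $\sum_jR_j(q)E_{V_j}(\varphi_j;q)=0$.
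\end{proposition}

\begin{proof}
We may assume that the $R_j$ are polynomials. In large characteristic, the cohomology of $V_j$ over $k$ is identified with that over $\C$, compatibly with $\varphi_j$. The eigenvalues of the $q_0$-Frobenius on $Gr^W_w$ have absolute value $q_0^{w/2}$ \cite{De}. We have $L_{q_0^m}(V_j,\varphi_j)=\sum_\alpha c_{j,\alpha}\alpha^m$, where $c_{j,\alpha}$ is the alternating trace of $\varphi_j$ on the generalised $\alpha$-eigenspace. The sequences $\alpha^m$ are linearly independent, so the hypothesis gives an identity in the group algebra of $\C^\times$. Apply to it the homomorphism sending a number of absolute value $q_0^{w/2}$ to $q^{w/2}$.
\end{proof}

\section{Twisted $\F_q$-points of character varieties}\label{secpts}

\subsection{Mapping classes}
Let $\Pi$ be the free group on $x_1,\dots,x_{2g}$ and let $c=[x_1,x_2]\cdots[x_{2g-1},x_{2g}]$, so that $\Gamma=\langle x_1,\dots,x_{2g}\mid c\rangle$. Let $\Mod_g$ be the group of automorphisms of $\Pi$ fixing $c$. It is the mapping class group of $\Sigma$ relative to a disc. It surjects onto the mapping class group of $\Sigma$ and onto $Sp_{2g}(\Z)$. Free products give an operation $\#\colon\Mod_g\times\Mod_{g'}\to\Mod_{g+g'}$.

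Write $G=GL_n$. We let $\varphi\in\Mod_g$ act on $\Hom(\Pi,G)=G^{2g}$ by $\rho\mapsto\rho\circ\varphi^{-1}$. This action commutes with conjugation and preserves the map
\[
\mu\colon G^{2g}\to SL_n,\qquad\mu(\rho)=\rho(c).
\]
The varieties $X_n$ and $X'_n$ have models over $\Z$, given by rings of invariants, on which $\varphi$ acts. For large $p$, their $k$-points are the isomorphism classes of reductive $n$-dimensional representations over $k$, with trivial determinant in the second case \cite[\S3]{BH}.

\subsection{Semilinear representations}
We use Lang's theorem in the following form: a bijective $q$-semilinear map of a finite-dimensional $k$-vector space fixes a basis. In particular, in dimension $m$ it has $q^m$ fixed vectors.

Let $\cC$ be the category of triples $(V,\rho,\sigma)$, where $\rho$ is a representation of $\Gamma$ on a finite-dimensional $k$-space $V$, and $\sigma$ is a bijective $q$-semilinear map with $\sigma\rho(x)\sigma^{-1}=\rho(\varphi(x))$. It is an $\F_q$-linear abelian category. By Lang's theorem, the groupoid of its $n$-dimensional objects is the quotient of $\Hom(\Gamma,G(k))^{F\varphi}$ by $G(\F_q)$.

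\begin{lemma}\label{lemsimple}
The simple objects $S$ of $\cC$ correspond to the finite orbits of $F\varphi$ on the isomorphism classes of irreducible representations over $k$. If the orbit has length $d(S)$, then $\operatorname{End}(S)=\F_{q^{d(S)}}$. The semisimple objects of dimension $n$ correspond to the points of $X_n(k)^{F\varphi}$.
\end{lemma}

\begin{proof}
The $\Gamma$-socle of an object is $\sigma$-stable, so simple objects are reductive as representations. In an object that is reductive as a representation, $\sigma$ permutes the isotypic components. Let $V_0$ be irreducible with orbit of length $d$, and choose a bijective $q^d$-semilinear map $\sigma_0$ of $V_0$ that implements $\varphi^d$. The part of the object belonging to this orbit is determined by the map $\sigma^d=\sigma_0\otimes\sigma_1$ on the component $V_0\otimes k^m$. Any bijective $q^d$-semilinear $\sigma_1$ can occur. Lang's theorem, applied to $\sigma_1$, gives all three claims.
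\end{proof}

\begin{lemma}\label{lemext}
If $M,K\in\cC$ have dimensions $i,j$, then
\[
\frac{|\Ext^1_\cC(M,K)|}{|\Hom_\cC(M,K)|}=q^{(2g-2)ij}\,|\Hom_\cC(K,M)|.
\]
\end{lemma}

\begin{proof}
Let $V=\Hom_k(M,K)$ and $h^r=\dim H^r(\Gamma,V)$. By Lang's theorem, an extension has a $\sigma$-stable linear splitting. So extensions are classified by the $\sigma$-fixed cocycles in $Z^1(\Gamma,V)$ modulo the coboundaries of elements of $V^\sigma$. The left side is therefore $q^{\dim Z^1-\dim V}=q^{h^1-h^0}$. Now $h^1-h^0=(2g-2)ij+h^2$, and $h^2=\dim\Hom_\Gamma(K,M)$ by Poincar\'e duality.
\end{proof}

\section{Counting representations}\label{seccount}

Let $J=\Hom(\Gamma,\mathbb{G}_m)$, and let $\vartheta$ be a character of the finite group $J(k)^{F\varphi}$. For $V\in\cC$ write $\vartheta(V)=\vartheta(\det V)$. For a semisimple object $M=\bigoplus S^{m_S}$ put
\[
\epsilon(M)=\prod_S(-1)^{m_S}q^{d(S)m_S(m_S-1)/2},
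\]
which is the M\"obius number of its lattice of subobjects. Define
\[
Z^\vartheta_n=\sum_V\frac{\vartheta(V)}{|\Aut V|},\qquad
A^\vartheta_n=\sum_M\vartheta(M),\qquad
N^\vartheta_n=\sum_M\frac{\epsilon(M)\vartheta(M)}{|\Aut M|}.
\]
Here $V$ runs over the isomorphism classes of $n$-dimensional objects and $M$ over the semisimple ones. We omit $\vartheta$ when it is trivial.

The generating series of $A^\vartheta_n$ and $N^\vartheta_n$ are products over the simple objects. Euler's identity $\sum_mu^m/\prod_{i=1}^m(1-Q^i)=\exp\sum_ju^j/(j(1-Q^j))$ gives
\begin{equation}\label{equlog}
\log\sum_nA^\vartheta_nz^n=\sum_{r\ge1}\frac{I^\vartheta_r(z^r)}r,\qquad
\log\sum_nN^\vartheta_nz^n=\sum_{r\ge1}\frac{I^\vartheta_r(z^r)}{r(1-q^r)}.
\end{equation}
Here $I^\vartheta_r(z)=\sum\vartheta\big(\prod_{i=0}^{r-1}(F\varphi)^i\det V_0\big)z^{\dim V_0}$, summed over the classes of irreducible representations $V_0$ fixed by $(F\varphi)^r$.

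For free groups, Mozgovoy and Reineke \cite{MR} pass from $Z_n$ to $N_n$ by M\"obius inversion. We start in the same way and then iterate, in order to absorb the last factor in Lemma \ref{lemext}.

\begin{proposition}\label{propinv}
\[
\Big(\sum_nq^{(1-g)n^2}Z^\vartheta_nz^n\Big)\Big(\sum_\lambda q^{(1-g)\la}\prod_{r\ge1}N^{\vartheta^r}_{m_r(\lambda)}\,z^{|\lambda|}\Big)=1.
\]
\end{proposition}

\begin{proof}
Put
\[
T_r(i,j)=q^{(1-g)(i+j)^2}\sum_{K\subseteq V}\frac{\epsilon(V/K)\,\vartheta(K)\,\vartheta(V/K)^r}{|\Aut(K\subseteq V)|},
\]
summed over the isomorphism classes of pairs with $\dim K=j$ and $V/K$ semisimple of dimension $i$. For a fixed $V\ne0$, the numbers $\epsilon(V/K)$ sum to zero. Hence $\sum_{i,j}T_1(i,j)z^{i+j}=1$.

Counting the pairs as extensions and using Lemma \ref{lemext}, we get
\[
T_r(i,j)=q^{(1-g)(i^2+j^2)}\sum_{M,K}\frac{\epsilon(M)\vartheta(M)^r\vartheta(K)\,|\Hom(K,M)|}{|\Aut M|\,|\Aut K|}.
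\]
Factor each map $K\to M$ through its image $I$, and write $M\cong I\oplus M'$. The group $\Aut M$ is transitive on the injections $I\to M$, with stabiliser of order $|\Aut M'|\,|\Hom(M',I)|$. Moreover $\epsilon(M)=\epsilon(I)\epsilon(M')|\Hom(M',I)|$. So for fixed $I$ of dimension $l$, the sum of $\epsilon(M)\vartheta(M)^r/|\Aut M|$ over all $M$ and all injections is $\epsilon(I)\vartheta(I)^rN^{\vartheta^r}_{i-l}$. What remains is a sum over the surjections $K\to I$, and we obtain
\[
T_r(i,j)=q^{(1-g)i^2}\sum_{l\le\min(i,j)}N^{\vartheta^r}_{i-l}\;T_{r+1}(l,j-l).
\]
Iterate until the first argument is $0$, where $T_r(0,j)=q^{(1-g)j^2}Z^\vartheta_j$. The successive first arguments are the column lengths of a partition $\lambda$, and $\lambda'_r-\lambda'_{r+1}=m_r(\lambda)$.
\end{proof}

\section{The mapping class group action on representation varieties}\label{secalg}

Call a finite-dimensional complex representation of $\Mod_g$ \emph{algebraic} if each of its composition factors is pulled back from an algebraic representation of $Sp_{2g}(\C)$. This class is closed under subquotients, extensions, duals and tensor products.

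\begin{theorem}\label{thmalg}
For every $\gamma\in SL_n(\C)$, the representation $H^*_c(\mu^{-1}(\gamma))$ is algebraic. The same holds over $k$ when $p$ is large in terms of $n$ and $g$.
\end{theorem}

One case is known. Let $g\ge2$ and let $\gamma=\zeta$ be a primitive $n$-th root of unity. By Markman's theorem \cite{Ma} (see \cite[\S4.1]{HRV}), the ring $H^*(X^\zeta_n)$ is generated by $\det^*H^1(J)$ and the K\"unneth components of the characteristic classes of the universal $PGL_n$-bundle on $\Sigma\times X^\zeta_n$. These generators are the images of equivariant maps from $H_*(\Sigma)$, so $H^*(X^\zeta_n)$ is algebraic. Since $\mu^{-1}(\zeta)$ is a principal $PGL_n$-bundle over the smooth variety $X_n^\zeta$, the representation $H_c^*(\mu^{-1}(\zeta))$ is algebraic too. We shall reduce the theorem to this case in genus $2g$.

\subsection{Bruhat cells}
This subsection applies over $\C$ and over $k$. Let $B=TU\subset G$ be the standard Borel subgroup, $W$ the Weyl group and $Y=\mu^{-1}(B)$. A tame rank one local system $\cL_s$ on $T$ is given by an $n$-tuple $s$ of such systems on $\mathbb{G}_m$. We call $s$ \emph{scalar} if its entries are equal. We pull $\cL_s$ back to $B$ and to $Y$.

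For $w\in W^{2g}$, let $Y_w=Y\cap\prod_iBw_iB$. Stratifications of this kind were used by Mellit \cite{Me1}.

\begin{lemma}\label{lembruhat}
Let $\cL$ be a tame rank one local system on $J$, and suppose that $H^*_c(Y_w,\cL_s\otimes\det^*\cL)\ne0$. If $\cL$ is trivial, then every $w_i$ fixes $s$. Otherwise some $w_i$ multiplies $s$ by a non-trivial scalar.
\end{lemma}

\begin{proof}
Write $\rho(x_i)=u'_in_iu''_i$ with $u'_i,u''_i\in U$ and $n_i\in w_iT$. These choices form a bundle of affine spaces $\tilde Y_w$ over $Y_w$. Substituting into $c$ gives
\[
\mu(\rho)=u_0\,n_1\,u_1\,n_2\,u_2\,n_1^{-1}\,u_3\,n_2^{-1}\,u_4\cdots n_{2g}^{-1}\,u_{4g},
\]
where $u_0=u'_1$, $u_1=u''_1u'_2$, $u_2=u''_2(u''_1)^{-1}$, $u_3=(u'_1)^{-1}(u''_2)^{-1}$, and so on. From these we recover $u'_1,u''_2,u''_1,u'_2$ in turn, and likewise for the later handles. So $u_0,\dots,u_{4g-1}$ are coordinates on $U^{4g}$.

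Moving the monomial matrices to the right gives $\mu(\rho)=v_0\cdots v_{4g-1}\,\mu(n_1,\dots,n_{2g})\,u_{4g}$, where each $v_j$ runs over a conjugate of $U$ that depends only on $w$. Let $T^{2g}$ act by $n_i\mapsto t_in_i$, keeping the $v_j$ fixed. This multiplies $\mu(n_1,\dots,n_{2g})$ on the right by
\[
\partial(t)=c^{-1}\Big(\prod_i\frac{\partial c}{\partial x_i}(t_i)\Big)\in T,
\]
where the derivatives are Fox derivatives and $\Pi$ acts on $T$ through $w$. So the action preserves $\tilde Y_w$, and it multiplies the diagonal part of $\mu(\rho)$ by $\partial(t)$. Thus $\tilde Y_w$ is a product with $T^{2g}$ as one factor. By the K\"unneth formula, $\partial^*\cL_s\otimes\det^*\cL$ must be trivial on $T^{2g}$.

We claim that $\partial^*\cL_s$ is trivial exactly when $\Pi$ fixes $s$. If $\Pi$ fixes $s$, this holds because the Fox derivatives of $c$ lie in the augmentation ideal. Conversely, let $\partial^*\cL_s$ be trivial and put $s'=s\circ c^{-1}$. The first two Fox derivatives are $1-x_1x_2x_1^{-1}$ and $x_1-[x_1,x_2]$. They show that $x_1x_2x_1^{-1}$ and $x_1x_2$ fix $s'$, so $x_1$ and $x_2$ do. Continuing handle by handle, we find that $\Pi$ fixes $s'$, and then $s=s'$.

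This settles the case of trivial $\cL$. In general, the same argument on $T\cap SL_n$ shows that $\Pi$ fixes $s$ up to scalars. If $\cL$ is non-trivial, the claim shows that $\Pi$ does not fix $s$ itself.
\end{proof}

Let $\Ind\cL_s$ be the direct image of $\cL_s$ under the Grothendieck--Springer map $G\times^BB\to G$. As this map is small, $\Ind\cL_s$ depends up to isomorphism only on the $W$-orbit of $s$. Projection to $G/B$ gives a spectral sequence
\begin{equation}\label{equleray}
H^*(G/B)\otimes H^*_c(Y,\cL_s\otimes{\det}^*\cL)\ \Longrightarrow\ H^*_c(G^{2g},\mu^*\Ind\cL_s\otimes{\det}^*\cL).
\end{equation}

\subsection{Restriction to the torus}
We now work over $\C$. Write $G'=SL_n$, $B'=B\cap G'$ and $T'=T\cap G'$, and let $\mathbb{D}$ denote Verdier duality. For a complex $\cF$ on $G'$, let $\Res\cF$ be the direct image with compact supports of $\cF|_{B'}$ under $B'\to T'$.

\begin{lemma}\label{lemres}
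If $P\ne0$ is a perverse sheaf on $G'$, equivariant for conjugation by $G$, then $\Res P$ is perverse and non-zero.
\end{lemma}

\begin{proof}
Perversity is the exactness theorem of Bezrukavnikov and Yom Din \cite{BY}. Suppose that $\Res P=0$, and let $t\in T'$. Let $L$ be the centraliser of $t$ in $G$, let $\mathcal{U}$ be its unipotent variety, and let $P_t=P|_{t\mathcal{U}}$.

Conjugation identifies $tU$ with $U\times^{U\cap L}t(U\cap L)$, so $H^*_c(t(U\cap L),P)=0$. Hence the tensor product of $P_t$ with the Springer sheaf of $L$ has no compactly supported cohomology. Since $L$ is a product of general linear groups, every simple equivariant perverse sheaf on $\mathcal{U}$ is a summand of the Springer sheaf. It follows that $H^*_c(t\mathcal{U},P_t\otimes\mathbb{D}P_t)=0$. This space is dual to $\Ext^*(P_t,P_t)$, so $P_t=0$. The sets $t\mathcal{U}$ meet every conjugacy class, so $P=0$.
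\end{proof}

The proof of the next lemma uses the Mellin transform of Gabber and Loeser \cite{GL}.

\begin{lemma}\label{lemtorus}
Let $\cF$ be a constructible complex on $T'$ such that $H^*_c(T',\cF\otimes\cL)=0$ for every non-trivial rank one local system $\cL$. Then the cohomology sheaves of $\cF$ are unipotent local systems.
\end{lemma}

\begin{proof}
We first show that a constructible complex on a torus is zero if the vanishing holds for \emph{all} $\cL$. On $\C^\times$, a generic twist of a perverse sheaf has compactly supported cohomology only in degree $0$. So the perverse cohomology sheaves have Euler characteristic zero, and are therefore shifted local systems. If the complex were non-zero, a suitable twist would then have non-zero cohomology in top degree. In higher dimension, apply this to the direct images of all twists under a coordinate projection. The restrictions to the fibres then satisfy the same hypothesis, and we use induction.

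Let $\exp$ be the universal covering map of $T'$, and let $\mathcal{E}=\exp_!\C[2\dim T']$. The class of the origin gives a morphism $\delta_1\to\mathcal{E}$ which induces an isomorphism on $H^*_c(T',-\otimes\cL)$ for every $\cL$. By the K\"unneth formula, so does the convolution morphism $\cF\to\cF*\mathcal{E}$.

The complex $\cF*\mathcal{E}$ has locally constant cohomology. Its stalk is a bounded complex of finitely generated free $\C[\pi_1T']$-modules, whose specialisations compute the groups $H^*_c(T',\cF\otimes\cL)$ up to a shift. By hypothesis its cohomology is supported at the trivial character. It is thus finite-dimensional with unipotent monodromy. The cone of $\cF\to\cF*\mathcal{E}$ is therefore constructible, and it vanishes by the first paragraph.
\end{proof}

\subsection{Proof of Theorem \ref{thmalg}}
Let $\cK=R\mu_!\C$, a complex on $G'$. Let $\mathcal{A}$ be the span of $\Mod_g$ in the finite-dimensional algebra $\operatorname{End}(\cK)$. We prove by induction on $n$ that every simple $\mathcal{A}$-module is algebraic. It follows that $H^*_c(G',\cK\otimes\cF)$ is algebraic for every constructible complex $\cF$, and in particular that the stalks of $\cK$ are. For $n=1$ we have $\cK=R\Gamma_c(J)$, and the claim is clear.

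Suppose that some simple $\mathcal{A}$-module is not algebraic. Choose an idempotent $e\ne0$ of $\mathcal{A}$ that annihilates all the other simple modules. Then $e$ annihilates every algebraic $\mathcal{A}$-module. Let $\cN$ be the non-zero summand $e\cK$, shifted so that its top perverse cohomology sheaf $\cN_0$ is in degree $0$.

\emph{Step 1: $H^*_c(B',\cN\otimes\cL_s)=0$ if $s$ is not scalar.} Suppose first that equal entries of $s$ are consecutive. The stabiliser of $s$ is then the Weyl group of the Levi factor $L$ of a proper standard parabolic subgroup $Q$. By Lemma \ref{lembruhat}, restriction to the closed $\Mod_g$-stable subset $Y\cap Q^{2g}$ is an isomorphism on $H^*_c(-,\cL_s)$. The projection $Q\to L$ makes this subset a $\Mod_g$-equivariant bundle of affine spaces over the analogue of $Y$ for $L$. By induction and the K\"unneth formula, $H^*_c(Y,\cL_s)$ is algebraic.

By (\ref{equleray}), $H^*_c(G',\cN\otimes\Ind\cL_s)=0$. This statement does not depend on the order of the entries of $s$. Now apply $e$ to (\ref{equleray}) for any ordering. The lowest non-zero group $eH^j_c(Y,\cL_s)$ would survive, so there is none.

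\emph{Step 2: $\cN_0$ has a simple quotient $P$ that is a summand of the Grothendieck--Springer sheaf.} Write $\mathcal{S}=(\Ind\C)|_{G'}[\dim G']$ for this sheaf. By Step 1 and Lemma \ref{lemtorus}, the cohomology sheaves of $\Res\cN$ are unipotent local systems. The perverse cohomology sheaves of $\cN$ are summands of those of $\cK$, so they are equivariant. By Lemma \ref{lemres}, the top cohomology sheaf of $\Res\cN$ lies in degree $1-n$.

A non-zero unipotent local system has non-zero coinvariants. Hence $H^j_c(B',\cN)$ is non-zero for $j=n-1$ and zero for larger $j$. The top corner of (\ref{equleray}) gives $H^0_c(G',\cN\otimes\mathcal{S})\ne0$. This group is dual to $\Hom(\cN_0,\mathbb{D}\mathcal{S})$. Since $\mathcal{S}$ is semisimple and self-dual, the claim follows.

\emph{Step 3: doubling the surface.} Let $\zeta$ be a primitive $n$-th root of unity and $\iota(\gamma)=\gamma^{-1}\zeta$. In genus $2g$, the fibre over $\zeta$ has compactly supported cohomology $H^*_c(G',\cK\otimes\iota^*\cK)$. By Markman's theorem this is algebraic for $\Mod_{2g}$, and so for the subgroup $\Mod_g\#1$. Thus $e$ annihilates it, and $H^*_c(G',\cN\otimes\iota^*\cN)=0$.

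On the other hand, $H^0_c(G',\cN\otimes\iota^*\cN)$ is dual to $\Hom(\cN_0,\mathbb{D}\iota^*\cN_0)$. The sheaf $P$ is the intermediate extension of the local system on the regular semisimple locus attached to an irreducible representation of $W$. The map $\iota$ lifts $W$-equivariantly to the $W$-covering of this locus, and representations of $W$ are self-dual. Hence $P\cong\mathbb{D}\iota^*P$, and
\[
\cN_0\twoheadrightarrow P\cong\mathbb{D}\iota^*P\hookrightarrow\mathbb{D}\iota^*\cN_0
\]
is a non-zero morphism. This contradiction proves the theorem over $\C$.

Finally, partition $SL_n$ over $\Z[1/\ell]$ into finitely many irreducible locally closed subschemes on which all the sheaves $R^i\mu_!\overline{\Q}_\ell$ are lisse. On each piece, the stalks are isomorphic as representations of $\Mod_g$. For large $p$, every piece with a point of characteristic $p$ also has a complex point. This proves the theorem over $k$, and shows that only finitely many representations occur as $p$ and $\gamma$ vary.\qed

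\section{Counting twisted homomorphisms}\label{sechook}

\subsection{Characters of $GL_n(\F_q)$}
Write $G_N=GL_n(\F_{q^N})$. By Green \cite{Gr}, the irreducible characters $\chi_\Lambda$ of $G_1$ are indexed by the Frobenius-invariant, partition-valued functions $\Lambda$ of total size $n$ on $\varinjlim_d\Hom(\F_{q^d}^\times,\C^\times)$. Put
\[
Q_\Lambda(a)=q^{n^2}\prod_o\Big(q^{-d\la}\prod_h(q^{dh}-a^d)(q^{dh}-a^{-d})\Big).
\]
Here $o$ runs over the Frobenius orbits, $d=|o|$, $\lambda=\Lambda(o)$, and $h$ runs over the hook lengths of $\lambda$. The degree formula reads $Q_\Lambda(1)=(|G_1|/\chi_\Lambda(1))^2$.

The same $\Lambda$ indexes a character $\chi_{\Lambda,N}$ of $G_N$. Over $\F_{q^N}$, an orbit of size $d$ splits into $\gcd(d,N)$ orbits of equal size, so
\begin{equation}\label{equdegree}
\prod_{a^N=1}Q_\Lambda(a)=\Big(\frac{|G_N|}{\chi_{\Lambda,N}(1)}\Big)^2.
\end{equation}
For $u\in G_N$, the element $\Nm u=uF(u)\cdots F^{N-1}(u)$ is conjugate into a unique class of $G_1$. Shintani descent \cite{Sh,SZ} says that $\chi_{\Lambda,N}$ extends to a character $\tilde\chi$ of $G_N\rtimes\langle F\rangle$ with $\tilde\chi(uF)=\pm\chi_\Lambda(\Nm u)$, the sign being independent of $u$.

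For $\varphi\in\Mod_g$, define a class function on $G_1$ by $f_\varphi(\gamma)=L_q(\mu^{-1}(\gamma),\varphi)$, and expand it as
\begin{equation}\label{equfourier}
f_\varphi(\gamma)=\frac1{|G_1|}\sum_\Lambda\omega_\Lambda(\varphi)\,\chi_\Lambda(1)\,\chi_\Lambda(\gamma^{-1}).
\end{equation}
By the K\"unneth formula and the Grothendieck trace formula, $f_{\varphi\#\varphi'}$ is the convolution of $f_\varphi$ and $f_{\varphi'}$. Therefore
\begin{equation}\label{equmult}
\omega_\Lambda(\varphi\#\varphi')=\omega_\Lambda(\varphi)\,\omega_\Lambda(\varphi').
\end{equation}
Frobenius' formula is the statement $\omega_\Lambda(1)=Q_\Lambda(1)^g$. We prove the following extension.

\begin{theorem}\label{thmhook}
Let $p$ be large in terms of $n$ and $g$. Then for every power $q$ of $p$, every $\varphi\in\Mod_g$ and every $\Lambda$,
\[
\omega_\Lambda(\varphi)=Q_\Lambda(a_1)\cdots Q_\Lambda(a_g).
\]
\end{theorem}

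\subsection{Cyclic permutations of handles}
In genus $N$, define $\varphi_N$ by $x_i\mapsto x_{i+2}$ for $i\le2N-2$, and $x_{2N-2+i}\mapsto c^{-1}x_ic$ for $i=1,2$. It fixes $c$, its $N$-th power is conjugation by $c^{-1}$, and $\Delta_{\varphi_N}(x)=(x^N-1)^2$.

\begin{lemma}\label{lemcyclic}
$\omega_\Lambda(\varphi_N)=\prod_{a^N=1}Q_\Lambda(a)$.
\end{lemma}

\begin{proof}
Let $\gamma\in G_1$. On $\mu^{-1}(\gamma)$ the map $\varphi_N$ has finite order, so $f_{\varphi_N}(\gamma)$ counts fixed points by Theorem \ref{thmfuj}. A fixed point $\rho$ is determined by $u=\rho(x_1)$ and $v=\rho(x_2)$. In $G(k)\rtimes\langle F\rangle$, the conditions on them are that $u$ and $v$ commute with $\gamma F^N$, and that $([u,v]F)^N=\gamma F^N$.

By Lang's theorem, conjugation by some element of $G(k)$ takes $\gamma F^N$ to $F^N$. It takes $F$ to some $hF$, where $h\in G_N$ and $\Nm h$ is conjugate to $\gamma^{-1}$. Hence
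\begin{align*}
f_{\varphi_N}(\gamma)&=\big|\{(u,v)\in G_N^2:\Nm([u,v]h)=1\}\big|\\
&=\frac1{|G_1|}\sum_\Lambda\chi_\Lambda(1)\sum_{u,v\in G_N}\chi_\Lambda\big(\Nm([u,v]h)\big).
\end{align*}
The central element $\sum_{u,v}[u,v]$ acts in the representation $\chi_{\Lambda,N}$ by the scalar (\ref{equdegree}). By Shintani descent, the inner sum is this scalar times $\chi_\Lambda(\gamma^{-1})$.
\end{proof}

\subsection{Cyclic resultants}
The next lemma is a form of a theorem of Fried \cite{Fr}. The group ring argument follows Hillar \cite{Hi}.

\begin{lemma}\label{lemfried}
For each $D$ there is an $N_0$ with the following property. Let $P$ and $Q$ be complex polynomials in $a+a^{-1}$ of degree at most $D$, such that $Q$ does not vanish at any root of unity $a$. If $\prod_{a^N=1}P(a)=\prod_{a^N=1}Q(a)$ for all $N\le N_0$, then $P=Q$.
\end{lemma}

\begin{proof}
The equations are polynomial in the coefficients of $P$ and $Q$. By the Hilbert basis theorem, we can choose $N_0$ so that the first $N_0$ of them imply the rest.

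Write $P=A\prod_i(1-\alpha_ia)(1-\alpha_i/a)$ and $Q=A'\prod_j(1-\beta_ja)(1-\beta_j/a)$. Then $A^N\prod_i(1-\alpha_i^N)^2=A'^N\prod_j(1-\beta_j^N)^2\ne0$ for all $N$. So no $\alpha_i$ or $\beta_j$ is a root of unity, and
\[
[A]\prod_i(1-[\alpha_i])^2=[A']\prod_j(1-[\beta_j])^2
\]
in the group ring of $\C^\times$. Choose a homomorphism $v\colon\C^\times\to\mathbb{R}$ that is non-zero on all the $\alpha_i$ and $\beta_j$. We may replace any of these numbers by its inverse, at the cost of changing $A$ or $A'$. So we may assume that all their values under $v$ are positive.

The terms of least value give $A=A'$. The terms of next least value show that, unless both products are empty, some $\alpha_i$ equals some $\beta_j$. The common factor is not a zero divisor, so we cancel it and repeat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmhook}]
Frobenius commutes with $\Mod_g$, so $f_\varphi(\gamma)$ is a linear combination of the traces of $\varphi$ on its generalised eigenspaces. By Theorem \ref{thmalg}, for large $p$ the function $\omega_\Lambda$ is therefore pulled back from a regular class function on $Sp_{2g}(\C)$.

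In genus $1$ this function is a polynomial $P_\Lambda(a)$ in $a+a^{-1}$. Only finitely many representations occur, so its degree is bounded by some $D\ge n$ independent of $q$ and $\Lambda$. Let $N_0$ be as in Lemma \ref{lemfried}, and take $p$ so large that Theorem \ref{thmalg} holds in all genera up to $\max(g,N_0)$.

Let $m$ be such a genus. By (\ref{equmult}), $\omega_\Lambda=\prod_{i=1}^mP_\Lambda(a_i)$ on $SL_2(\Z)^m$. The Zariski closure of this subgroup contains a maximal torus of $Sp_{2m}(\C)$, so the formula holds on all of $\Mod_m$. Applying it to $\varphi_N$ and using Lemma \ref{lemcyclic}, we get $\prod_{a^N=1}P_\Lambda(a)=\prod_{a^N=1}Q_\Lambda(a)$ for $N\le N_0$. Hence $P_\Lambda=Q_\Lambda$.
\end{proof}

\section{Computations for $GL_n$ character varieties}\label{secgl}

For central $\gamma\in G_1$, Theorem \ref{thmhook} and the degree formula give
\begin{equation}\label{equcentral}
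\frac{f_\varphi(\gamma)}{|G_1|}=q^{(g-1)n^2}\sum_\Lambda\frac{\chi_\Lambda(\gamma^{-1})}{\chi_\Lambda(1)}\prod_o\psi_{|o|}\cH_{\Lambda(o)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmgl}]
Fix $n$ and work modulo $z^{n+1}$. Take $p$ large, and let $q$ be a large power of $p$. By Theorem \ref{thmfuj}, $Z_m$ is given by (\ref{equcentral}) in rank $m$ with $\gamma=1$, for each $m\le n$. Let $O_d$ be the number of Frobenius orbits of size $d$, so that $\sum_{d\mid r}dO_d=q^r-1$. Then
\[
\sum_mq^{(1-g)m^2}Z_mz^m=\prod_d(\psi_d\Omega)^{O_d}=\Exp\big((q-1)\Log\Omega\big).
\]
Comparing Proposition \ref{propinv} with (\ref{equS}), we find $N_m=S_m$.

The same argument applies to $(\varphi^r,q^r)$ for $r\le n$, with $\psi_rS_m$ in place of $S_m$. M\"obius inversion of the second equation in (\ref{equlog}) then gives $I_r(z^r)=\psi_r\big((1-q)\Log\sum_mS_mz^m\big)$. By the first equation in (\ref{equlog}), $A_n$ is the coefficient of $z^n$ in the series stated in the theorem. By Lemma \ref{lemsimple} and Theorem \ref{thmfuj}, $A_n=L_q(X_n,\varphi)$. Proposition \ref{proptransfer} completes the proof.
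\end{proof}

For $\varphi=1$ the count is valid for all powers of every large $p$. So by Katz's theorem \cite[Appendix]{HRV}, $E_{X_n}(1;uv)$ is the usual two-variable $E$-polynomial.

\begin{proof}[Proof of Theorem \ref{thmtw}]
Let $q\equiv1\pmod n$. The Leray spectral sequence gives $L_q(X^\zeta_n,\varphi)=(q-1)f_\varphi(\zeta)/|G_1|$. Group the terms of (\ref{equcentral}) by the multiset of pairs $(|o|,\Lambda(o))$. By \cite[\S\S3.4--3.5]{HRV}, the values of the central characters in each group sum to $q-1$ times the coefficient of the corresponding monomial $\prod_o\psi_{|o|}\cH_{\Lambda(o)}$ in the formal expansion of $\Log\Omega$. Now apply Proposition \ref{proptransfer}.
\end{proof}

\section{$SL_n$ character varieties for $n$ prime}\label{secsl}

Let $n$ be prime and put $e=n(n-1)(g-1)$. Throughout, $q\equiv1\pmod{2n}$ is a large power of a large prime. Let $\mu'$ be the restriction of $\mu$ to $SL_n^{2g}$. The group $J[n]$ of $n$-torsion points of $J$ acts on the fibres of $\mu'$ by tensor product.

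Let $\theta$ be a non-trivial character of $J[n]$ fixed by $\varphi$. A superscript $\theta$ on $E$ or $L_q$ means that traces are taken on the $\theta$-isotypic part. These are linear combinations of the traces of $\nu\varphi$ for $\nu\in J[n]$, so Proposition \ref{proptransfer} applies to them.

By Poincar\'e duality, $\theta$ corresponds to a class $\kappa$ as in Theorem \ref{thmsl}. Let $P_0=\Delta_{\tilde\varphi}(q)/\Delta_\varphi(q)$ for the lift that is the identity over the fixed disc. Let $P_1$ be the sum of the same quotients over the other $n-1$ lifts.

\subsection{The twisted varieties}
For an $n$-th root of unity $\zeta\ne1$, let $X'^\zeta=\mu'^{-1}(\zeta)/PGL_n$.

\begin{proposition}\label{proptwsl}
If $g\ge2$, then $\sum_{\zeta\ne1}E^\theta_{X'^\zeta}(\varphi;q)=q^e\big((n-1)P_0-P_1\big)/n$.
\end{proposition}

\begin{proof}
Choose a complex structure on $\Sigma$ and a point $x$ in the disc. For $\zeta=e^{2\pi id/n}$, the variety $X'^\zeta$ is diffeomorphic to the moduli space of stable trace-free Higgs bundles with determinant $\mathcal{O}(dx)$. Its complex dimension $D$ is even. We use three known facts.
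\begin{enumerate}
\item The cohomology is filtered by that of the components of the $\C^\times$-fixed locus. A component of dimension $m$ contributes with a shift of $D-2m$ in degree \cite[\S9]{HT}.
\item For $n$ prime, only the components of type $(1,\dots,1)$ contribute to the $\theta$-isotypic part. Their contribution is matched with the mirror prediction in \cite[\S\S8, 10]{HT}, and that prediction for the whole space is proved in \cite{GWZ}.
\item For $n$ prime, $H^i(X'^\zeta)_\theta$ is pure of weight $2(i-e)$ \cite{dCMS}.
\end{enumerate}

We recall the computation in \cite[\S10]{HT}, keeping track of monodromy. A point of type $(1,\dots,1)$ consists of effective divisors $D_1,\dots,D_{n-1}$ and an $n$-th root of $\mathcal{O}(dx+\sum_jjD_j)\otimes K^{-n(n-1)/2}$, where $K$ is the canonical bundle. The degrees $m_j$ of the $D_j$ therefore satisfy $d+\sum_jjm_j\equiv0\pmod n$. The component is a $J[n]$-covering of $\prod_j\operatorname{Sym}^{m_j}\Sigma$. The $\theta$-part of its cohomology lies in degree $m=\sum_jm_j$ and equals
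\[
\mathcal{R}^{\otimes-n(n-1)/2}\otimes\bigotimes_{j=1}^{n-1}\textstyle\bigwedge^{m_j}H^1(\Sigma,\kappa^j).
\]
Here $\kappa$ is regarded as a local system trivialised at $x$, and $\mathcal{R}$ is the line associated by $\theta$ to the $J[n]$-torsor of $n$-th roots of $K((2-2g)x)$. This space vanishes unless all $m_j\le2g-2$, in which case stability is automatic.

The diffeomorphism, the filtration and these identifications vary continuously with the pointed curve. So they respect the action of the stabiliser of $\kappa$ in $\Mod_g$. This group acts trivially on the first factor. For odd $n$ the reason is that $\mathcal{R}^{\otimes n}$ is trivial. For $n=2$, $\varphi$ acts on $\mathcal{R}$ by the pairing of $\kappa$ with the difference between a spin structure and its image under $\varphi$. This is the difference of the values at $\kappa$ of the two associated quadratic forms, and it vanishes because $\varphi$ fixes $\kappa$.

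Now $H=\bigoplus_jH^1(\Sigma,\kappa^j)$ is the complement of $H^1(\Sigma)$ in the first cohomology of the cyclic cover. Summing over $d\not\equiv0$ gives the complement in $\bigwedge^mH$ of the invariants of the deck group. It lies in degree $D-m$. By (3) and Poincar\'e duality, it contributes to $H_c^*$ in degree $D+m$ and weight $2(e+m)$. The total is $q^e\big(P_0-(P_0+P_1)/n\big)$.
\end{proof}

\subsection{The representation variety}
We write $|SL_n(\F_q)|$ also for the corresponding polynomial in $q$.

\begin{proposition}\label{prophomsl}
For $g\ge1$, $\;E^\theta_{\Hom(\Gamma,SL_n)}(\varphi;q)=|SL_n(\F_q)|\;q^e(P_0+P_1)/n$.
\end{proposition}

\begin{proof}
Expand the class function $f(\gamma)=L^\theta_q(\mu'^{-1}(\gamma),\varphi)$ on $G_1$ as in (\ref{equfourier}), with coefficients $\omega_\Lambda$. Let $s$ be the $n$-tuple in which each point $\alpha$ of the support of $\Lambda$ occurs $|\Lambda(\alpha)|$ times. The character $\chi_\Lambda$ is a linear combination of Deligne--Lusztig characters attached to $s$. Each of these is, up to sign, the trace function of a Frobenius structure on $\Ind\cL_s$ \cite{Lu}. So $\omega_\Lambda=0$ unless $H^*_c(SL_n^{2g},\mu'^*\Ind\cL_s)_\theta\ne0$.

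The map $SL_n^{2g}\times J\to G^{2g}$ is a $J[n]$-covering. It identifies the tensor product of this group and $H_c^*(J)$ with the abutment of (\ref{equleray}) for a non-trivial $\cL$. If $\omega_\Lambda\ne0$, then Lemma \ref{lembruhat} shows that some permutation multiplies $s$ by a non-trivial scalar. Since $n$ is prime, the entries of $s$ form a coset $s_0\langle\eta\rangle$, with $\eta$ of order $n$. The central character of $\chi_\Lambda$ is the product of these entries. There are two cases.
\begin{itemize}
\item If $s_0^{q-1}=1$, the central character is trivial on the $n$-th roots of unity, and $|SL_n(\F_q)|/\chi_\Lambda(1)$ equals $r_0=q^{n(n-1)/2}(q-1)^{n-1}$.
\item Otherwise $s$ is a single Frobenius orbit. The central character is non-trivial on the $n$-th roots of unity, and $|SL_n(\F_q)|/\chi_\Lambda(1)$ equals $r_1=q^{n(n-1)/2}(q^n-1)/(q-1)$.
\end{itemize}
Write $f(1)/|SL_n(\F_q)|=b_0+b_1$ accordingly.

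Now add $h$ handles on which $\varphi$ and $\theta$ are trivial. By Frobenius' formula, this multiplies $\omega_\Lambda$ by $(|SL_n(\F_q)|/\chi_\Lambda(1))^{2h}$. So in genus $g+h$,
\[
\sum_{\zeta\ne1}L^\theta_q(X'^\zeta,\varphi\#1)=(n-1)r_0^{2h}b_0-r_1^{2h}b_1.
\]
The cases $h=1,2$ express $b_0+b_1$ as a fixed $\Q(q)$-linear combination of the two left sides. By Proposition \ref{proptransfer}, the same relation holds with $E$ in place of $L_q$. Adding $h$ handles multiplies $q^eP_0$ by $r_0^{2h}$ and $q^eP_1$ by $r_1^{2h}$. So by Proposition \ref{proptwsl}, the two left sides become the right sides with $b_i=q^eP_i/n$. The result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thmsl}}
For large $q$, the group $J(k)^{F\varphi}$ has order $\Delta_\varphi(q)$. Orthogonality of its characters gives
\[
\Delta_\varphi(q)\,|X'_n(k)^{F\varphi}|=\sum_\vartheta A^\vartheta_n.
\]
Tensoring with one-dimensional objects shows that $Z^\vartheta_m$, $A^\vartheta_m$ and $N^\vartheta_m$ vanish unless $\vartheta^m=1$. So only the trivial character and the characters of order $n$ contribute.

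Let $\vartheta$ have order $n$. The norm map $J(k)^{(F\varphi)^n}\to J(k)^{F\varphi}$ is surjective, because $\sum_{i<n}(F\varphi)^i$ is an isogeny of $J$. Hence the linear term of $I^\vartheta_n$ vanishes, and (\ref{equlog}) gives $A^\vartheta_n=(1-q)N^\vartheta_n$. In the coefficient of $z^n$ in Proposition \ref{propinv}, only the partitions $\varnothing$, $(1^n)$ and $(n)$ survive. Since $N_1=\Delta_\varphi(q)/(1-q)$, we obtain
\[
A^\vartheta_n=(q-1)Z^\vartheta_n-q^e\Delta_\varphi(q).
\]

The map $\xi^n\mapsto F\varphi(\xi)/\xi$ identifies $J(k)^{F\varphi}$ modulo $n$-th powers with the coinvariants of $\varphi$ on $J[n]$. So the characters $\vartheta$ of order $n$ correspond to the non-trivial $\varphi$-invariant characters $\theta$ of $J[n]$.

A point $\rho$ of $\Hom(\Gamma,G(k))^{F\varphi}$ can be written in $|J[n]|$ ways as $\rho'\otimes\xi$ with $\det\rho'=1$. For each of them, $F\varphi(\xi)=\nu\xi$ and $\nu F\varphi(\rho')=\rho'$ for some $\nu\in J[n]$, and $\vartheta(\det\rho)=\theta(\nu)$. For a given $\nu$ there are $\Delta_\varphi(q)$ possible $\xi$. By Theorem \ref{thmfuj},
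\[
|G_1|\,Z^\vartheta_n=\frac{\Delta_\varphi(q)}{|J[n]|}\sum_\nu\theta(\nu)\,L_q(\Hom(\Gamma,SL_n),\nu\varphi)=\Delta_\varphi(q)\,L_q^{\theta^{-1}}(\Hom(\Gamma,SL_n),\varphi).
\]
Altogether,
\[
L_q(X'_n,\varphi)=\frac{L_q(X_n,\varphi)}{\Delta_\varphi(q)}+\sum_\theta\Big(\frac{L^\theta_q(\Hom(\Gamma,SL_n),\varphi)}{|SL_n(\F_q)|}-q^e\Big).
\]
Propositions \ref{proptransfer} and \ref{prophomsl} now give the theorem.\qed

\end{document}
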